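\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Com}{\mathfrak{C}}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of semiclassical estimates for the Muskat problem]{A short proof of the semiclassical estimates for a model of the unstable Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Arnaiz, Castro and Faraco, which quantify the loss of derivatives in a model for the mixing zone of the unstable Muskat problem. The symbols involved are holomorphic functions of the opening speed. Cauchy's formula therefore reduces both theorems to one elementary bound for the commutator of a Fourier multiplier with a function. The argument also needs less regularity of the speed.
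\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent The Muskat problem describes the interface between two incompressible fluids in a porous medium. When the heavier fluid lies on top, the interface equation is ill posed in Sobolev spaces \cite{CG07}, and the fluids are expected to mix \cite{Otto99}. Weak solutions with a mixing zone have been built by convex integration \cite{Sze12,CCF,FSz18,NSz20}. In the construction of Castro, C\'ordoba and Faraco \cite{CCF}, this zone opens at a prescribed speed $c$ around a curve which solves a nonlocal equation. Arnaiz, Castro and Faraco \cite{ACF} studied the following linear model of that equation:
\begin{equation}\label{IVP}
\partial_t f = t^{-1}d(x,tD)f, \qquad f(0)=f_0\in L^2(\R), \qquad d(x,\xi):=\frac{|\xi|}{1+c(x)|\xi|}.
\end{equation}
Here $a(x,tD)f(x)=\int e^{2\pi i x\xi}a(x,t\xi)\widehat f(\xi)\,d\xi$. For constant $c$ the solution is $p(x,tD)f_0$, where
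\[
p(x,\xi):=(1+c(x)|\xi|)^{1/c(x)}.
\]
In that case $1/c$ derivatives are lost, and the $L^2$ norm of $p^{-1}(x,tD)f(t)$ is conserved ($p^{-1}$ denotes the symbol $1/p$). The main theorem of \cite{ACF} is an energy estimate which replaces this conservation law when $c$ varies. Our purpose is to give an elementary proof of it.

The admissible speeds are described in Definition \ref{d:admissible}; they include all those of \cite{ACF}. We write $m:=1/c_1$. By a \emph{solution} of \eqref{IVP} we mean a solution in $C([0,T];H^{-m})\cap C^1((0,T];H^{-m})$. Every $f_0\in L^2$ has exactly one, see Remark \ref{r:existence}.

\begin{teor}\label{t:energy}
Let $c$ be $(c_1,c_2)$-admissible. There exist $T\in(0,1]$ and $C>0$, depending only on $c$ and on the pair $(c_1,c_2)$, with the following property. For every solution $f$ of \eqref{IVP}, the function $p^{-1}(x,tD)f(t)$ belongs to $C([0,T];L^2)\cap C^1((0,T];L^2)$ and
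\begin{equation}\label{e:energy}
\frac{d}{dt}\|p^{-1}(x,tD)f(t)\|_{L^2}^2\le C\|p^{-1}(x,tD)f(t)\|_{L^2}^2, \qquad 0<t\le T.
\end{equation}
Moreover,
\begin{equation}\label{e:bounded}
\|p^{-1}(x,tD)f(t)\|_{L^2}+\|p^{-1}(x,D)f(t)\|_{L^2}\le C\|f_0\|_{L^2}, \qquad 0\le t\le T.
\end{equation}
\end{teor}

The same argument gives the second theorem of \cite{ACF}, which compares this energy with semiclassical Sobolev norms near a point $x_0$. Put $I_\varepsilon:=(x_0-\varepsilon,x_0+\varepsilon)$ and
\[
c_\varepsilon^-:=\inf_{I_\varepsilon}c-\varepsilon, \qquad c_\varepsilon^+:=\sup_{I_\varepsilon}c+\varepsilon, \qquad s_\pm:=-1/c_\varepsilon^\pm,
\]
where $\varepsilon>0$ is small enough that $c_\varepsilon^->0$.

\begin{teor}\label{t:local}
Let $c$ be $(c_1,c_2)$-admissible, and let $\chi$ be a smooth function vanishing outside $I_\varepsilon$. There exist $C_0,C_1,C_2>0$ such that, for all $f\in H^{-m}$ and $0<t\le1$,
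\[
C_1\|\chi f\|_{H_t^{s_-}}-tC_0\|f\|_{H_t^{-m}}\le\|\chi\,p^{-1}(x,tD)f\|_{L^2}\le C_2\|\chi f\|_{H_t^{s_+}}+tC_0\|f\|_{H_t^{-m}}.
\]
\end{teor}

The proof in \cite{ACF}, the only one we know of, goes through a calculus for general symbols of limited smoothness. It estimates oscillatory integrals by the method of \cite{Hwang87,CCF}, separately near and far from the frequency diagonal, for two symbol classes and for their mixed products. One case also uses paradifferential results from \cite{Lannes06,Tex07}.

We avoid this calculus by means of three observations. First, the symbols depend on $x$ only through $c(x)$, and they do so holomorphically. Cauchy's formula on the circle with diameter $[c_1,c_2]$ separates $x$ from $\xi$, and the orders of the resulting Fourier multipliers stay in the original range. Second, the only estimate then needed concerns a commutator $[a(D),g]$, and it follows from Plancherel's theorem and a decomposition of $g$ into band-limited pieces (Lemma \ref{l:commutator}). Third, coercivity of $p^{-1}(x,tD)$ follows from one composition with a bounded symbol, so no operator has to be inverted on a negative Sobolev space. We do not recover the estimates of \cite{ACF} for general symbols, which are not needed for the two theorems.

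The energy, the plan of combining a composition estimate with coercivity, and the modification of $c$ outside $I_\varepsilon$ are taken from \cite{ACF}. Writing a symbol as a superposition of products is a classical device \cite{CM78}, and Krainer and Mendoza \cite{KM} use Cauchy integrals to estimate smooth symbols of variable order. Without its weight, Lemma \ref{l:commutator} is a case of Peller's theorem that functions in $B^1_{\infty,1}$ are operator Lipschitz, whose proof also starts from band-limited functions \cite[Sections 1.4 and 1.6]{AP16}. No result from these works is used in the proofs.

Section \ref{s:symbols} fixes the hypotheses and the symbols. The commutator bound is proved in Section \ref{s:commutators} and applied to $p^{-1}(x,tD)$ in Section \ref{s:sobolev}. The theorems are deduced in Section \ref{s:proofs}.

\section{Admissible speeds and symbols}\label{s:symbols}

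\subsection{Hypotheses and notation}
For a non-integer $r>0$, let $C^r$ be the H\"older space of functions on $\R$ whose derivatives up to order $\lfloor r\rfloor$ are bounded, the last one being uniformly $(r-\lfloor r\rfloor)$-H\"older continuous.

\begin{definition}\label{d:admissible}
A function $c:\R\to\R$ is $(c_1,c_2)$-admissible if
\[
0<c_1<\inf c\le\sup c<c_2, \qquad c_1^{-1}-c_2^{-1}\le1,
\]
and $c\in C^r$ for some non-integer $r>1+m$, where $m=1/c_1$.
\end{definition}

\begin{remark}
In \cite{ACF} it is assumed that $c\in W^{N,\infty}$ with $N>3/2+m$, or that $c-c_0\in H^s$ for a constant $c_0$ and some $s>3/2+m$. Both cases are covered, because $W^{N,\infty}\subset C^r$ for $r<N$ and $H^s\subset C^r$ for $r<s-1/2$. The further conditions $c_2\le2$ and $N,s\ge1+\lceil m\rceil$ of \cite{ACF} are not needed here.
\end{remark}

For $0<t\le1$ we set
\[
w_t(\xi):=1+t|\xi|, \qquad \|f\|_{H^s_t}:=\|w_t^s\widehat f\,\|_{L^2}, \qquad H^s:=H^s_1.
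\]
These norms are equivalent to those of \cite{ACF}, uniformly in $t$. A norm is $+\infty$ on distributions outside the corresponding space. The constants implied by $\lesssim$ and $\simeq$ never depend on $t$, $f$, $\xi$, or the variable $z$ below.

\subsection{Holomorphic symbols}
Fix an admissible $c$ and two numbers $c_\pm$ such that
\begin{equation}\label{e:cpm}
c_1\le c_-<\inf c\le\sup c<c_+\le c_2.
\end{equation}
They will be chosen differently in the two theorems. The exponents $m_\pm:=1/c_\pm$ satisfy
\begin{equation}\label{e:gap}
0<m_+<m_-\le m\le 1+m_+.
\end{equation}
Let $\Delta\subset\mathbb C$ be the closed disc with diameter $[c_-,c_+]$. Let $\mathcal A$ be the algebra of bounded continuous functions $a(z,\xi)$ on $\Delta\times\R$ which are holomorphic in $z$ inside $\Delta$, with the supremum norm. For $a\in\mathcal A$, we denote by $\Op(a)$ the operator with symbol $a(c(x),\xi)$, and by $a(z,D)$ the Fourier multiplier obtained by fixing $z$. On Schwartz functions, Cauchy's formula and Fubini's theorem give
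\begin{equation}\label{e:cauchy}
\Op(a)=\oint_{\partial\Delta}\gamma_z\,a(z,D)\,dz, \qquad \gamma_z(x):=\frac{1}{2\pi i\,(z-c(x))}.
\end{equation}
The range of $c$ is at positive distance from $\partial\Delta$, so $z\mapsto\gamma_z$ is bounded and continuous from $\partial\Delta$ to $C^r$.

Using the principal branch of the logarithm, define on $\Delta\times\R$
\[
p_t:=(1+zt|\xi|)^{1/z}, \quad q_t:=\frac1{p_t}, \quad d_t:=\frac{|\xi|}{1+zt|\xi|}, \quad e_t:=w_t^{-m_-}p_t, \quad \rho_t:=q_1p_t.
\]
Then $\Op(d_t)=t^{-1}d(x,tD)$, and we abbreviate
\[
Q_t:=\Op(q_t)=p^{-1}(x,tD).
\]
For $z\in\Delta$, the number $1+zt|\xi|$ has positive real part and modulus $\simeq w_t$. Also, $z\mapsto1/z$ maps $\Delta$ onto the disc with diameter $[m_+,m_-]$. Hence
\begin{equation}\label{e:p}
|p_t|\simeq w_t^{\re(1/z)}, \qquad m_+\le\re(1/z)\le m_-, \qquad |\partial_\xi p_t|\lesssim t\,w_t^{-1}|p_t|.
\end{equation}
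All these functions are locally Lipschitz in $\xi$, and derivatives are taken at $\xi\ne0$. From \eqref{e:gap}, \eqref{e:p} and $w_t\le w_1$ we obtain
\begin{align}
|q_t|&\lesssim w_t^{-m_+}, & |\partial_\xi q_t|&\lesssim t\,w_t^{-m}, & |d_t|&\lesssim t^{-1}, \label{e:qd}\\
|e_t|+|\rho_t|&\lesssim1, & |\partial_\xi e_t|&\lesssim t\,w_t^{-1}, & |\partial_\xi\rho_t|&\lesssim w_t^{-1}. \label{e:erho}
\end{align}
In particular $q_t,d_t,e_t,\rho_t\in\mathcal A$.

\section{Commutator estimates}\label{s:commutators}

\subsection{A Fourier multiplier and a function}

\begin{lemma}\label{l:commutator}
Let $0\le\alpha\le m$, and let $a(\xi)$ be a bounded Lipschitz function with $|a'|\le A\,w_t^{-\alpha}$ almost everywhere. Then, for $g\in C^r$ and $f\in L^2$,
\[
\|[a(D),g]f\|_{L^2}\lesssim A\,\|g\|_{C^r}\|f\|_{H_t^{-\alpha}}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\supp\widehat g\subset[-R,R]$, with $R\ge1$. For $k\in\mathbb Z$, let $f_k$ be the part of $f$ with frequencies in $[kR,(k+1)R)$, and put $J_k:=[(k-1)R,(k+2)R]$. Both $f_k$ and $gf_k$ have frequencies in $J_k$, and constants commute with $g$. Therefore
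\[
[a(D),g]f_k=[a_k(D),g]f_k, \qquad a_k:=\big(a-a(kR)\big)\mathbf 1_{J_k}.
\]
We have $\|a_k\|_{L^\infty}\le2RA\sup_{J_k}w_t^{-\alpha}$. Moreover $\sup_{J_k}w_t\le4R\inf_{J_k}w_t$, since $w_t\ge1$ is $1$-Lipschitz and $|J_k|=3R$. Thus
\[
\|[a(D),g]f_k\|_{L^2}\le2\|a_k\|_{L^\infty}\|g\|_{L^\infty}\|f_k\|_{L^2}\le A\,(4R)^{1+\alpha}\|g\|_{L^\infty}\|f_k\|_{H_t^{-\alpha}}.
\]
The function $[a(D),g]f_k$ has frequencies in $J_k$, and almost every point lies in exactly three of these intervals. Summing squares, we get
\begin{equation}\label{e:band}
\|[a(D),g]f\|_{L^2}\lesssim A\,R^{1+m}\|g\|_{L^\infty}\|f\|_{H_t^{-\alpha}}.
\end{equation}

For general $g$, take $\varphi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $S_jg:=\varphi(2^{-j}D)g$. The kernel of $\varphi(D)$ has integral $1$ and vanishing higher moments, so Taylor's formula gives $\|g-S_jg\|_{L^\infty}\lesssim2^{-jr}\|g\|_{C^r}$. Let $g_0:=S_0g$ and $g_j:=S_jg-S_{j-1}g$ for $j\ge1$. Then $g=\sum_jg_j$ uniformly, $\supp\widehat g_j\subset[-2^j,2^j]$, and $\|g_j\|_{L^\infty}\lesssim2^{-jr}\|g\|_{C^r}$. Apply \eqref{e:band} to each $g_j$ and sum, using $r>1+m$.
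\end{proof}

\begin{corol}\label{c:bounded}
Let $g\in C^r$, $a\in\mathcal A$ and $0\le\beta\le m$. Then
\begin{align}
\|gf\|_{H_t^{-m}}&\lesssim\|g\|_{C^r}\|f\|_{H_t^{-m}}, \label{e:product}\\
\|\Op(a)f\|_{H^{-m}}&\lesssim\sup|a|\;\|f\|_{H^{-m}}, \label{e:negative}\\
\|\Op(a)f\|_{L^2}&\lesssim\sup|w_t^\beta a|\;\|f\|_{H_t^{-\beta}}. \label{e:L2}
\end{align}
\end{corol}

\begin{proof}
Write $w_t^{-m}(D)(gf)=g\,w_t^{-m}(D)f+[w_t^{-m}(D),g]f$. Since $|\partial_\xi w_t^{-m}|\le m\,w_t^{-m}$, Lemma \ref{l:commutator} gives \eqref{e:product}. The other two bounds follow by taking norms in \eqref{e:cauchy}.
\end{proof}

In particular, all our operators extend continuously to $H^{-m}$, and \eqref{e:cauchy} remains valid there. Estimates proved for Schwartz functions then extend by density, and we use them in this form.

\subsection{Composition}
For $a,b\in\mathcal A$, put $\Com(a,b):=\Op(a)\Op(b)-\Op(ab)$.

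\begin{lemma}\label{l:composition}
Let $\alpha,\beta\ge0$ with $\alpha+\beta\ge m$. Let $a,b\in\mathcal A$, with $a$ Lipschitz in $\xi$, satisfy $|\partial_\xi a|\le A\,w_t^{-\alpha}$ and $|b|\le B\,w_t^{-\beta}$. Then
\[
\|\Com(a,b)f\|_{L^2}\lesssim AB\,\|f\|_{H_t^{-m}}.
\]
\end{lemma}

\begin{proof}
Replacing $\alpha$ by $\min\{\alpha,m\}$, we may assume $\alpha\le m$. Cauchy's formula, applied to each factor of $ab$, gives $\Op(ab)=\oint\!\oint\gamma_z\gamma_\zeta\,a(z,D)b(\zeta,D)\,d\zeta\,dz$. Subtracting this from the product of the formulas \eqref{e:cauchy} for $a$ and $b$, we find
\[
\Com(a,b)=\oint_{\partial\Delta}\oint_{\partial\Delta}\gamma_z\,[a(z,D),\gamma_\zeta]\,b(\zeta,D)\,d\zeta\,dz.
\]
Now use Lemma \ref{l:commutator} and the bound $\|b(\zeta,D)f\|_{H_t^{-\alpha}}\le B\|f\|_{H_t^{-m}}$.
\end{proof}

\section{Semiclassical estimates on Sobolev spaces}\label{s:sobolev}

\begin{prop}\label{p:estimates}
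For $0<t\le1$, $f\in H^{-m}$ and $g\in C^r$,
\begin{align}
\|\Com(q_t,d_t)f\|_{L^2}&\lesssim\|f\|_{H_t^{-m}}, \label{e:remainder}\\
\|\Op(e_t)Q_tf-w_t^{-m_-}(D)f\|_{L^2}&\lesssim t\,\|f\|_{H_t^{-m}}, \label{e:parametrix}\\
\|\Op(\rho_t)Q_tf-Q_1f\|_{L^2}&\lesssim\|f\|_{H_t^{-m}}, \label{e:unscaled}\\
\|[Q_t,g]f\|_{L^2}&\lesssim t\,\|g\|_{C^r}\|f\|_{H_t^{-m}}. \label{e:cutoff}
\end{align}
\end{prop}

\begin{proof}
Estimate \eqref{e:remainder} is Lemma \ref{l:composition} with $(\alpha,\beta)=(m,0)$; the factors $t$ and $t^{-1}$ in \eqref{e:qd} cancel. Since $e_tq_t=w_t^{-m_-}$ and $\rho_tq_t=q_1$, the operators in \eqref{e:parametrix} and \eqref{e:unscaled} are $\Com(e_t,q_t)$ and $\Com(\rho_t,q_t)$. Lemma \ref{l:composition} applies to them with $(\alpha,\beta)=(1,m_+)$, by \eqref{e:gap}, \eqref{e:qd} and \eqref{e:erho}. Finally, $[Q_t,g]=\oint\gamma_z[q_t(z,D),g]\,dz$, so \eqref{e:cutoff} follows from Lemma \ref{l:commutator} with $\alpha=m$.
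\end{proof}

\begin{corol}\label{c:coercive}
For $0<t\le1$ and $f\in H^{-m}$,
\begin{equation}\label{e:twosided}
\|f\|_{H_t^{-m_-}}\lesssim\|Q_tf\|_{L^2}+t\,\|f\|_{H_t^{-m}}, \qquad \|Q_tf\|_{L^2}\lesssim\|f\|_{H_t^{-m_+}}.
\end{equation}
If $c_-=c_1$, there exists $T\in(0,1]$, independent of $f$, such that
\begin{equation}\label{e:coercive}
\|f\|_{H_t^{-m}}\le2\,\|\Op(e_t)Q_tf\|_{L^2}\lesssim\|Q_tf\|_{L^2}, \qquad 0<t\le T.
\end{equation}
\end{corol}

\begin{proof}
By \eqref{e:L2}, $\Op(e_t)$ is bounded on $L^2$ uniformly in $t$. So \eqref{e:parametrix} gives the first bound in \eqref{e:twosided}. The second is \eqref{e:L2} with $\beta=m_+$. If $c_-=c_1$, then $m_-=m$, and it suffices to take $T$ so small that the error in \eqref{e:parametrix} is at most $\frac12\|f\|_{H_t^{-m}}$.
\end{proof}

\section{Proof of Theorems \ref{t:energy} and \ref{t:local}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:energy}]
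Choose $c_-=c_1$ and $c_+\in(\sup c,c_2)$, and take $T$ from Corollary \ref{c:coercive}. Put
\[
u(t):=Q_tf(t), \qquad n(t):=\|f(t)\|_{H_t^{-m}}.
\]
Steps 1 and 2 give the a priori estimate. Step 3 checks that the energy of every solution is finite.

\smallskip
\emph{Step 1: the equation for $u$.} We have $\partial_tq_t=-d_tq_t$ and $\partial_td_t=-z\,d_t^2$. Hence $q_t$ and $d_t$ are $C^1$ functions of $t\in(0,1]$ with values in $\mathcal A$. By \eqref{e:negative}, we may differentiate $u$ in $H^{-m}$:
\[
u'(t)=Q_t\Op(d_t)f(t)-\Op(q_td_t)f(t)=\Com(q_t,d_t)f(t).
\]
The operators $\Com(q_t,d_t)$ are continuous in $t>0$ as operators on $L^2$, by \eqref{e:L2}. They are locally uniformly bounded from $H^{-m}$ to $L^2$, by \eqref{e:remainder}. By density they are strongly continuous from $H^{-m}$ to $L^2$. Therefore
\begin{equation}\label{e:derivative}
u'\in C((0,T];L^2), \qquad \|u'(t)\|_{L^2}\lesssim n(t).
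\end{equation}

\smallskip
\emph{Step 2: the estimates.} Suppose that $u\in C([0,T];L^2)$, with $u(0)=f_0$. By \eqref{e:derivative} and \eqref{e:coercive}, $u\in C^1((0,T];L^2)$ and $\|u'\|_{L^2}\lesssim n\lesssim\|u\|_{L^2}$. Hence
\[
\frac{d}{dt}\|u\|_{L^2}^2=2\re\langle u',u\rangle_{L^2}\le C\|u\|_{L^2}^2,
\]
which is \eqref{e:energy}. Gronwall's lemma gives $\|u(t)\|_{L^2}\lesssim\|f_0\|_{L^2}$. By \eqref{e:unscaled} and \eqref{e:L2}, we also have $\|Q_1f(t)\|_{L^2}\lesssim\|u(t)\|_{L^2}+n(t)\lesssim\|f_0\|_{L^2}$. This proves \eqref{e:bounded} for $t>0$, and the case $t=0$ is contained in \eqref{e:L2}.

\smallskip
\emph{Step 3: finiteness of the energy.} By \eqref{e:cauchy} and dominated convergence, $Q_t\to I$ strongly on $L^2$ and on $H^{-m}$ as $t\to0$, with uniformly bounded norms. So $u(t)\to f_0$ in $H^{-m}$. It is then enough to show that $\int_0^Tn<\infty$, for in that case \eqref{e:derivative} gives $u(t)=f_0+\int_0^tu'\in C([0,T];L^2)$.

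Our choice of $c_+$ gives $\theta:=m-m_+<1$. Since $tw_1\le w_t\le w_1$ and $T$ is fixed, \eqref{e:p}--\eqref{e:erho} yield
\[
|e_tq_T|\lesssim w_t^{-m}(w_t/w_1)^{m_+}\le t^{-\theta}w_1^{-m}, \qquad |\partial_\xi e_t|\lesssim w_1^{-1}, \qquad |q_T|\lesssim w_1^{-m_+}.
\]
Apply \eqref{e:L2} to $\Op(e_tq_T)$ and Lemma \ref{l:composition} to $\Com(e_t,q_T)$, both with the weight $w_1$. Adding the results, we get $\|\Op(e_t)u(T)\|_{L^2}\lesssim t^{-\theta}\|f(T)\|_{H^{-m}}$. Inserting $u(t)=u(T)-\int_t^Tu'$ in the first inequality of \eqref{e:coercive}, we obtain
\[
n(t)\lesssim t^{-\theta}\|f(T)\|_{H^{-m}}+\int_t^Tn(\tau)\,d\tau.
\]
As $t^{-\theta}$ is integrable at $0$, Gronwall's lemma shows that $\int_t^Tn$ stays bounded when $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Now choose $c_-:=\max\{c_1,c_\varepsilon^-\}$ and $c_+:=\min\{c_2,c_\varepsilon^+\}$, so that $s_-\le-m_-$ and $-m_+\le s_+$. The closure of $c(I_\varepsilon)$ lies in $(c_-,c_+)$. Take a smooth function $\phi$ which is the identity on $c(I_\varepsilon)$ and takes values in a compact subset of $(c_-,c_+)$. Then $\tilde c:=\phi\circ c$ is $(c_1,c_2)$-admissible and satisfies \eqref{e:cpm}. Thus Section \ref{s:sobolev} applies to the operator $\widetilde Q_t$ built from $\tilde c$.

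Since $\tilde c=c$ on $I_\varepsilon$, we have $\chi Q_t=\chi\widetilde Q_t$. Hence \eqref{e:cutoff} gives
\[
\|\chi Q_tf-\widetilde Q_t(\chi f)\|_{L^2}\lesssim t\,\|f\|_{H_t^{-m}}.
\]
On the other hand, \eqref{e:twosided} applied to $\chi f$, together with \eqref{e:product}, gives
\[
\|\chi f\|_{H_t^{s_-}}\lesssim\|\widetilde Q_t(\chi f)\|_{L^2}+t\,\|f\|_{H_t^{-m}}, \qquad \|\widetilde Q_t(\chi f)\|_{L^2}\lesssim\|\chi f\|_{H_t^{s_+}}.
\]
Both assertions follow from the triangle inequality.
\end{proof}

\begin{remark}\label{r:existence}
Uniqueness for \eqref{IVP} follows from \eqref{e:bounded} and \eqref{e:coercive}. For existence, let $f^\delta=f_0$ on $[0,\delta]$, and let $f^\delta$ solve the equation on $[\delta,T]$, where it is a linear differential equation in $L^2$ with bounded continuous coefficients. Put $u^\delta:=Q_tf^\delta$. Steps 1 and 2, applied on $[\delta,T]$, give $\|(u^\delta)'\|_{L^2}\lesssim\|f_0\|_{L^2}$ there. So for $0<\delta'\le\delta$,
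\[
\sup_{t\le\delta}\|u^{\delta'}(t)-f_0\|_{L^2}\lesssim\omega(\delta):=\sup_{t\le\delta}\|Q_tf_0-f_0\|_{L^2}+\delta\|f_0\|_{L^2},
\]
and $\omega(\delta)\to0$ as $\delta\to0$. The same steps, applied to $f^\delta-f^{\delta'}$ on $[\delta,T]$, give $\sup_{t\le T}\|u^\delta-u^{\delta'}\|_{L^2}\lesssim\omega(\delta)$. By \eqref{e:coercive}, $f^\delta$ converges in $C([0,T];H^{-m})$, and by \eqref{e:negative} the limit is a solution.
\end{remark}

\end{document}
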